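# Degree sequences that force a Hamiltonian Berge cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the sequences that force a Hamiltonian Berge cycle in an $n$-vertex $r$-uniform hypergraph, for all $r\ge3$ and $n\ge\max\{2r+3,n_0\}$, where $n_0$ is an absolute constant. This replaces Salia's sufficient Pósa-type condition by a necessary and sufficient one. Salia's Chvátal-type conjecture turns out to be true for $r=3$ and large $n$, and false for every $r\ge4$. We also prove a Chvátal-type theorem for non-uniform hypergraphs on $n\ge7$ vertices.

## 1. Introduction

A hypergraph on $n$ vertices is *Hamiltonian* if it has a cyclic ordering $v_1,\dots,v_n$ of its vertices and distinct edges $h_i\supseteq\{v_i,v_{i+1}\}$. An *$r$-graph* is a simple $r$-uniform hypergraph. All sequences are nondecreasing integer sequences, and $d'$ *dominates* $d$ if $d_i'\ge d_i$ for all $i$. A sequence is *$r$-Hamiltonian* if every $r$-graph whose degree sequence dominates it is Hamiltonian.

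### Previous results

Chvátal [3], extending Pósa [6], characterized the $2$-Hamiltonian sequences. Sharp minimum degree conditions for hypergraphs are due to Kostochka, Luo and McCourt [5] in the uniform case, and to Füredi, Kostochka and Luo [4] in the non-uniform case.

To our knowledge, the best previous degree sequence conditions are Salia's [7]. The main theorem of [7] states that, for $r\ge3$ and $n>2r$, a sequence is $r$-Hamiltonian if $d_i>i$ for $i<r$, $d_i>\binom i{r-1}$ for $r\le i<n/2$, and $d_{n/2-1}>\binom{n/2-1}{r-1}+1$ when $n$ is even. Salia conjectured that the following weaker conditions suffice.

- **(C1)** $d_i>i$ for $1\le i<r$.
- **(C2)** For $r\le i<n/2$, either $d_i>\binom i{r-1}$ or $d_{n-i}>\binom{n-i-1}{r-1}$.
- **(C3)** If $n=2m$, either $d_{m-1}>\binom{m-1}{r-1}+1$ or $d_{m+1}>\binom{m-2}{r-1}+(m+1)\binom{m-2}{r-2}$.

Salia also raised the problem of finding a necessary and sufficient condition. Later work gives stability results [8], a random analogue [9], a Fan-type theorem for $3$-graphs [2], and an asymptotic Chvátal-type codegree condition for tight cycles [10].

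### New results

Let $k\ge1$, $0\le b\le k$ and $2k-b<n$. Partition $n$ vertices into $A,S,D$ with $|A|=k$ and $|S|=k-b$. A *$(k,b)$-barrier* consists of all $r$-subsets of $S\cup D$, all $r$-subsets of $S\cup\{a\}$ for each $a\in A$, and at most $b$ arbitrary *extra* edges. Without the extra edges, the degrees in $A$, $D$ and $S$ are respectively
$$\binom{k-b}{r-1},\qquad \binom{n-k-1}{r-1},\qquad \binom{n-k-1}{r-1}+k\binom{k-b-1}{r-2}.$$
A barrier is not Hamiltonian. Deleting $S$ and the extra edges from a Hamiltonian cycle would leave at most $k$ paths, whereas $k+1$ are needed to cover $A\cup D$. The sharpness examples in [7] are particular barriers.

**Theorem 1.** There is an absolute constant $n_0$ such that the following holds for all $r\ge3$ and $n\ge\max\{2r+3,n_0\}$. A sequence of length $n$ is $r$-Hamiltonian if and only if it is not dominated by the degree sequence of a $(k,b)$-barrier of one of these types:

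- (I) $1\le b=k\le r+1$;
- (II) $b=0$ and $r\le k<n/2$;
- (III) $b=1$ and $r+1\le k\le n/2$.

We do not compute $n_0$. It excludes only finitely many pairs $(n,r)$.

**Corollary 2.** Let $n,r$ be as in Theorem 1. If $n$ is even, assume $d_{n/2+1}>\binom{n/2-1}{r-1}+1$. Then $d$ is $r$-Hamiltonian in each of the following cases.

(a) We have $d_i>i$ for $i\le r+1$, and for each $r+1\le i<n/2$,
$$d_i>\binom i{r-1}\quad\text{or}\quad d_{n-i}>\binom{n-i-1}{r-1}+1\quad\text{or}\quad d_n>\binom{n-i-1}{r-1}+i\binom{i-1}{r-2}.$$

(b) We have $r=3$, and (C1) and (C2) hold.

Part (a) contains Salia's theorem in this range. Since (C3) implies the assumption for even $n$, part (b) proves Salia's conjecture for $r=3$ and large $n$.

**Proposition 3.** (a) Salia's conjecture is false for all $r\ge4$ and $n\ge2r+5$.

(b) For $r\ge48$ and $n\in\{2r+1,2r+2\}$, both the conclusion of Theorem 1 and the theorem of [7] quoted above fail.

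For non-uniform hypergraphs, Salia's condition is $n>40$, $d_i>2^i$ for $i<n/2$, and $d_{n/2-1}>2^{n/2-1}+1$ for even $n$. We weaken it as follows.

**Theorem 4.** A hypergraph on $n\ge7$ vertices with no repeated edges is Hamiltonian if its degree sequence satisfies all of the following:

- $d_1>2$ and $d_2>4$;
- for $3\le i<n/2$, either $d_i>2^i$ or $d_{n-i}>2^{n-i-1}+1$;
- if $n$ is even, $d_{n/2+1}>2^{n/2-1}+1$.

We use a closure in the spirit of Bondy and Chvátal [1]; auxiliary graphs of pairs are also used in [4]. The rotations (R1) and (R3) below are Salia's three permutations. A related charging of the edges at the end of a path appears in [2] for $r=3$. The only external result we need is Hall's theorem.

## 2. Closure and frames

Let $H$ be a non-Hamiltonian hypergraph on $V$, with $|V|=n$. For a family $E$ of edges, $E_v$ denotes its members containing $v$, and $d(v)=|H_v|$. The *codegree* of two vertices is the number of edges containing both. We write $B+x$ and $B-x$ for adding and removing an element.

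Fix a maximal graph $G$ on $V$ such that $H+G$ is non-Hamiltonian, where the pairs of $G$ are added as new edges. The words *adjacent* ($\sim$), *neighbour* and *clique* refer to $G$, while an unqualified *edge* is an edge of $H$. Let $T(w)$ be the set of vertices other than $w$ not adjacent to $w$. Let $S$ be the set of *universal* vertices, those with $T(w)=\emptyset$.

A *path* means a Hamiltonian Berge path of $H+G$. By maximality, a $u$–$w$ path exists exactly when $u\in T(w)$. Write such a path as
$$P=v_1,h_1,v_2,\dots,h_{n-1},v_n,\qquad v_1=u,\quad v_n=w.$$
It is *tidy* if $h_i$ is the pair of $G$ whenever $v_i\sim v_{i+1}$. Every path can be made tidy.

An edge is *free* if it is not on $P$. Free edges and pairs of $G$ are *available*. No available set contains both $u$ and $w$. Define subsets of $[n-1]$ by
$$X=\{i:\text{an available set contains }u,v_{i+1}\},\qquad Y=\{i:h_i\in H_u\},$$
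$$X'=\{i:\text{an available set contains }v_i,w\},\qquad Y'=\{i:h_i\in H_w\}.$$

**(R1)** If $i\in X\cup Y$, then $v_i\dots v_1v_{i+1}\dots v_n$ is a path, so $v_i\in T(w)$.

**(R2)** $X\cap X'=X\cap Y'=Y\cap X'=\emptyset$. Otherwise $v_1\dots v_iv_n\dots v_{i+1}v_1$ is a Hamiltonian cycle for some $i$.

**(R3)** If $m<i$, $i\in Y$, and a free edge $e$ contains $v_m,v_{i+1}$, then
$$v_{m+1}\dots v_i,\ h_i,\ v_1\dots v_m,\ e,\ v_{i+1}\dots v_n$$
is a path that does not use $h_m$.

**Lemma 5.** Let $H$ be an $r$-graph and let $x,y$ be nonadjacent. Their codegree is at most $n-1$. If $r=3$, it is at most $2$, and no edge consists of $x,y$ and a common neighbour. If $r=4$, at most four edges contain $x,y$ and a given third vertex $z$, and at most two if $z\in S$.

*Proof.* Every edge containing $x,y$ is some $h_i$ on a fixed tidy $x$–$y$ path, and then $v_i\not\sim v_{i+1}$. For the edges in question, $\{v_i,v_{i+1}\}$ meets $\{x,y\}$ if $r=3$, and meets $\{x,y,z\}$ if $r=4$. The assertions follow. ∎

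Let $P$ be tidy and $E\subseteq H_u$, and put $Y_E=\{i:h_i\in E\}$. An *$E$-variant* of $P$ is a path with the same vertex order, obtained by replacing the edges $h_i$, $i\in Y_E$, by distinct members of $E$. For $Z\subseteq[n-1]$, put $Z^+=\{v_{i+1}:i\in Z\}$.

A pair $(Z,m)$ with $m\ge1$ is a *frame for $E$*, of size $|Z|$, if:

- $Y_E\cup[m-1]\subseteq Z$, $N_G(u)\subseteq Z^+$, and $v_1,\dots,v_m\notin S$;
- in every $E$-variant, each free member of $E$ lies in $Z^++u$ and contains no pair $\{v_m,v_{i+1}\}$ with $i\in Y_E$ and $i>m$.

By tidiness, each universal vertex is $v_{i+1}$ for some $i\in Z\setminus Y_E$.

**Lemma 6.** Let $P$ be a tidy $u$–$w$ path.

(a) Let $Z=\{i:v_i\in T(w)\}$, and let $m$ be maximal with $[m]\subseteq Z$. Then $(Z,m)$ is a frame for $H_u$.

(b) Put $E=H_u\setminus H_w$, $E'=H_w\setminus H_u$ and $C=Y\cap Y'$. There is a partition $[n-1]=Z\cup C\cup Z'$ such that $Z$ gives a frame for $E$, and $Z'$ gives a frame for $E'$ on the reversed path.

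*Proof.* Part (a) follows from (R1) and (R3).

For (b), let $L$ be the union of $Y\setminus C$ and the sets $X$ over all $E$-variants. Define $L'$ symmetrically. Any $E$-variant can be combined with any $E'$-variant, without changing $Y$ or $Y'$. Hence $L,C,L'$ are pairwise disjoint by (R2).

Let $j=\min(L'\cup C)$ and $j'=\max(L\cup C)$. These exist because $n-1\in L'\cup C$ and $1\in L\cup C$. No $v_i$ with $i<j$ is universal. If $j'<j$, then $C=\emptyset$, and we take the frame $([j'],j')$ and its counterpart at the other end.

Otherwise the sets $L\cup[j-1]$, $C$ and $L'\cup\{j'+1,\dots,n-1\}$ are disjoint. Extend the first and third arbitrarily to obtain $Z$ and $Z'$. By symmetry it suffices to find $m$ for $Z$.

If $j\in Y'$, take $m=j$. Then $v_j\notin S$ by tidiness. A forbidden free edge would give, by (R3), a $v_{j+1}$–$w$ path that $h_j$ closes.

If $j\notin Y'$, then $j\in X'$ in some $E'$-variant, and so $j\ge2$. Take $m=j-1$. A forbidden free edge would give, in the combined variant, a $v_j$–$w$ path that an available set at $w$ closes. ∎

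Part (b) uses neither uniformity nor the maximality of $G$. We call a tidy path with such a partition a *split for $(u,w)$*. For a split we always use the notation $E,E'$ above, together with
$$p=|Z|,\qquad c=|C|,\qquad q=|Z'|,\qquad M=\{v_i:i\in Z'\}.$$
Thus $p+c+q=n-1$, $d_G(u)\le p$, $d_G(w)\le q$, and $c$ is the codegree of $u,w$. At $w$, the set $M$ plays the role of $Z^+$.

From now until Section 7, $H$ is an $r$-graph with $r\ge3$. Put
$$f(t)=\max\left\{t,\binom t{r-1}\right\}.$$
So $f(t)=t$ for $t\le r$, and $f(t)=\binom t{r-1}$ for $t\ge r$.

**Lemma 7.** Let $(Z,m)$ be a frame of size $t$ for $E$. Let $\Omega$ be the family of $r$-subsets of $Z^++u$ containing $u$.

(a) If $t<r$, then either no member of $E$ is free, or $|E|=1<t$.

(b) We have $|E|\le f(t)$ unless all of the following hold, in which case we call $E$ *exceptional*:

- $|E|=f(t)+1$, and either $t=r$ or $r=3\le t$;
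- $m=2$, $Y_E=Z$, and $Z-1$ contains no two consecutive integers;
- in some variant, the free members of $E$ are exactly the members of $\Omega$ avoiding $v_2$.

(c) If $r=4$, $t\ge6$ and $|E|=f(t)$, then $E=\Omega$.

(d) For $z\in S$ we have $|E_z|\le\max\{t-1,\binom{t-1}{r-2}\}$, with one possible exception. In the exception the bound is exceeded by one, $S=\{z\}$, either $t=r\ge4$ or $r=4\le t$, and $e-u$ fails to be a clique for at least two $e\in E_z$.

*Proof.* The pairs $\pi_i=\{v_{\min(i,m)},v_{i+1}\}$, $i\in Z$, form a tree on $Z^++u$.

(a) A free member $e$ forces $t=r-1$ and $e=Z^++u$. Suppose also that $i\in Y_E$. Since $\pi_i\subseteq e$, we have $i\le m$. Replacing $h_i$ by $e$ makes $h_i$ free, so $h_i=Z^++u=e$, a contradiction. Thus $E=\{e\}$.

(b) By (a), assume $t\ge r$. We use the following observation.

> $(*)$ If the sets $\sigma(i)\in\Omega$, for $i$ in a subset of $Y_E$, are distinct and $\pi_i\subseteq\sigma(i)$, then in some variant no $\sigma(i)$ is a free member of $E$.

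To prove it, choose a variant maximizing the number of $i$ with $h_i=\sigma(i)$. If $\sigma(i)$ were a free member of $E$, then $i\le m$, and substituting it for $h_i$ would increase that number.

If $\sigma$ can be defined on all of $Y_E$, then $(*)$ gives $|E|\le(|\Omega|-|Y_E|)+|Y_E|=f(t)$. To check Hall's condition, take $j$ of the pairs $\pi_i$ and count the members of $\Omega$ containing at least one of them. The case $j=1$ is clear, so let $2\le j\le t$.

- Suppose $t=r$. Each member of $\Omega$ omits one vertex of $Z^+$. The count is $t-1$ if the pairs share a vertex of $Z^+$, and $t$ otherwise.
- Suppose $r=3$. If no pair contains $u$, the count is $j$. If two do, it is at least $2t-3\ge t$. If only $\{u,x\}$ does, and $x$ lies in $j'$ of the pairs, it is $t-1+j-j'$.
- Suppose $t>r\ge4$. Two of the sets $\pi_i-u$ extend to distinct pairs in $Z^+$. So the count is at least
$$2\binom{t-2}{r-3}-\binom{t-3}{r-4}=\binom{t-2}{r-3}+\binom{t-3}{r-3}\ge2t-5\ge t.$$

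Thus Hall's condition can fail only if $t=r$ or $r=3$, $Y_E=Z$, and the tree is a star whose centre is not $u$. Then $m=2$ and the centre is $v_2$.

In this case apply $(*)$ to $Z-1$. The representatives are all the $\binom{t-1}{r-2}=t-1$ members of $\Omega$ containing $v_2$. Hence $|E|\le\binom{t-1}{r-1}+t=f(t)+1$, and equality gives the stated description of the free members.

Suppose that equality holds and $i,i+1\in Z-1$. Some free member of $E$ contains $v_{i+1},v_{i+2}$, and we substitute it for $h_{i+1}$. The frame conditions now show that the old $h_{i+1}$ belongs to $\Omega$ and avoids $v_2$. So it was free before the substitution, a contradiction.

(c) Here every count above is at least $j+1$, also for $j=1$. If $e\in\Omega\setminus E$, we can therefore choose $\sigma$ avoiding $e$, and $(*)$ gives $|E|<|\Omega|$.

(d) For $r=3$, Lemma 5 gives $|E_z|\le d_G(u)-1\le t-1$.

For $r\ge4$, write $z=v_{l+1}$, where $l\in Z\setminus Y_E$ and $l\ge m$. Every $E_z$-variant is an $E$-variant, and no $\pi_i$ with $i\ne l$ contains $z$. So the proofs of (a) and (b) apply to $E_z$ and $Z-l$, with $z$ deleted from each set and $(r,t)$ replaced by $(r-1,t-1)$.

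In the exceptional case, $h_i\in E_z$ for all $i\in Z-l$. This forces $S=\{z\}$. At least $t-2\ge2$ of these indices exceed $1$, and for them $h_i-u$ contains the nonadjacent pair $v_i,v_{i+1}$. ∎

If $E$ is exceptional, then $u\not\sim v_2$, and so $d_G(u)<t$.

## 3. Levels

Barriers are non-Hamiltonian. To prove Theorem 1, it therefore suffices to show that every non-Hamiltonian $H$ is *dominated*, meaning that its degree sequence is dominated by that of a listed barrier.

We may assume that $H$ is edge-maximal. Then every $r$-clique of $G$ is an edge of $H$, because any use of it in a cycle can be replaced by a pair of $G$.

In Sections 3–5, $n\ge2r+3$ and $n$ exceeds an absolute constant. Our estimates are uniform in $r$; they use $\binom aj\ge\binom ai$ for $i\le j\le a-i$.

For $r\ge4$ we must also control codegrees with universal vertices. Give $e\in H_u$ weight $\omega_u(e)=1/2$ if $r=4$ and $e-u$ is not a clique, and weight $1$ otherwise. For $E\subseteq H_u$ put
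$$\mu_u(E)=\max_{z\in S}\sum_{e\in E_z}\omega_u(e),\qquad g(t)=\begin{cases}t,&t\le r,\\ \binom{t-1}{r-2},&t>r,\end{cases}$$
with $\mu_u(E)=0$ if $S=\emptyset$. By Lemma 7(d), a frame of size $t$ gives $\mu_u(E)\le g(t)$. *For $r=3$, all statements about $\mu$ and $g$ are to be omitted.*

Both $f$ and $g$ are strictly increasing and convex. For $t>r$,
$$f(t)-f(t-1)\ge t-1\ge3,\qquad g(t)-g(t-1)\ge t-3\ge2,\qquad f(t),g(t)\ge\tbinom{t-1}2.$$

The *level* $\lambda(u)$ of a non-universal vertex is the least $t\ge0$ with
$$d_G(u)\le t,\qquad d(u)\le f(t),\qquad \mu_u(H_u)\le g(t).$$

**Lemma 8.** Let $u\in T(w)$, and take a split for $(u,w)$.

(a) $\lambda(u)\le|T(w)|$.

(b) $\lambda(u)\le p+c$, unless $E$ is exceptional and $c=0$, in which case $\lambda(u)\le p+1$.

(c) If $c\ge2$ and $p+c\ge r+2$, then $\lambda(u)<p+c$.

(d) If $p\le q$ and $p<t$, where $t\ge\max\{r+1,n/2-1\}$, then $\lambda(u)\le t$.

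*Proof.* (a) We must show that $H_u$ is not exceptional for the frame of Lemma 6(a). Suppose it is, and pass to the variant in Lemma 7(b). Then $v_3\notin T(w)$, both $h_1$ and $h_2$ are edges containing $u,v_2$, and a free edge $e$ contains $u,v_3$.

One of $h_1,h_2$, say $h$, contains some $v_{l+1}$ with $l\ge3$. Call the other $h'$. The path
$$v_l\dots v_3,\ e,\ u,\ h',\ v_2,\ h,\ v_{l+1}\dots v_n$$
shows that $v_l\in T(w)$, so $u\in h_l$. But then
$$v_3\dots v_l,\ h_l,\ u,\ h',\ v_2,\ h,\ v_{l+1}\dots v_n$$
is a path, so $v_3\in T(w)$, a contradiction.

For the other parts, we have $d_G(u)\le p$, $\mu_u(H_u)\le g(p)+c$ and $d(u)\le f(p)+c$, with $1$ added to the last bound if $E$ is exceptional. This gives (b), since $p\ge r$ in the exceptional case.

For (c), put $t=p+c-1$. Then $d(u)\le f(t-1)+3\le f(t)$ and $\mu_u(H_u)\le g(t-1)+2\le g(t)$.

For (d), we have $c+1\le n-2p$. Convexity on $0\le p\le t-1$ gives $d(u)\le\max\{n,f(t-1)+4\}\le f(t)$, and likewise for $\mu$ and $g$. ∎

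Let **$k$ be the least positive integer such that at least $k$ non-universal vertices have level at most $k$**. It exists by Lemma 8(a). Fix a set $A_0$ of $k$ such vertices.

If $k=1$, then $H$ lies in a $(1,1)$-barrier, so assume $k\ge2$. Minimality and Lemma 8(a) show that every non-universal $w$ satisfies
$$|T(w)|\ge k,\qquad d_G(w)\le n-1-k,\qquad \lambda(u)\ge k\text{ for some }u\in T(w).\tag{1}$$
In particular $|S|\le\min\{k,n-1-k\}$. Call a vertex *heavy* if its degree in $H$ exceeds $f(n-1-k)$.

**Lemma 9.** Let $r=3$ and $n/6<k\le(n+1)/2$. Let $w$ be heavy, and let $u\in T(w)$ have level at least $k$. In any split for $(u,w)$, neither $E$ nor $E'$ is exceptional, and at most $q-3$ members of $E'$ lie on $P$.

*Proof.* If $|S|\ge3$, this follows from tidiness. Assume $|S|\le2$, and put $T=T(w)$ and $B=V\setminus T$. Write $e_G$ for the number of pairs of $G$ inside a set or between two sets.

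Lemma 5 gives $d(v)\le e_G(N_G(v))+2n$ for every $v$. Hence $d_G(v)\ge\lambda(v)-O(1)$ whenever $\lambda(v)\ge n/7$. Applied to $w$, the same inequality shows that $|T|=k+O(1)$ and that $B$ contains $O(n)$ nonadjacent pairs. By (1), all but two vertices have $G$-degree at most $|B|+O(1)$. Summing over $B$ gives $e_G(T,B)=O(n)$.

The set $\{v_i:v_{i+1}\sim u\}\subseteq T$ has at least $k-O(1)$ vertices. By the minimality of $k$, at least $\sqrt n/2$ of them have level at least $k-\sqrt n$. One of these, say $a$, has $O(\sqrt n)$ neighbours in $B$, and hence at least $k-O(\sqrt n)$ neighbours in $T$.

Consider the $a$–$w$ path given by (R1). The predecessor of each neighbour of $a$ lies in $T$, so at least $|T|-O(\sqrt n)$ consecutive pairs lie inside $T$. This path differs from $P$ in at most one pair. Therefore only $O(\sqrt n)$ consecutive pairs of $P$ join $T$ to $B$.

Suppose $E$ is exceptional. Then $\{v_i:i\in Z\}$ is a subset of $T$ missing only $O(1)$ of its vertices, and $Z-1$ has no consecutive elements. So all but $O(1)$ vertices of $T$ are followed by a vertex of $B$, a contradiction.

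Suppose at least $q-2$ members of $E'$ lie on $P$. Since $B-w\subseteq M$, all but $O(1)$ vertices $v_i\in B$ have $h_i=\{w,v_i,v_{i+1}\}$. For these, tidiness and Lemma 5 give $v_{i+1}\in T$, again a contradiction. In particular $E'$ is not exceptional. ∎

**Lemma 10.** We have $k\le n/2$. Consequently $n-1-k\ge r+1$.

*Proof.* Suppose $k>t=\lfloor n/2\rfloor$. By (1), there are nonadjacent $u,w$, both of level at least $k$. Take a split, with $p\le q$ by symmetry. Lemma 8(d) gives $p\ge t$, so $n$ is odd, $p=q=t$ and $c=0$.

By Lemma 8(b), both $E$ and $E'$ are exceptional and $k=t+1$. So $w$ is heavy, and $r=3$ because $t>r$. This contradicts Lemma 9. ∎

We make one more reduction. For each $j\le r$, some listed barrier has $j$ degrees equal to $j$ and all others at least $f(n-1-j)$. For $j<r$, take a $(j,j)$-barrier with $j$ extra edges containing $A$; for $j=r$, take the $(r,0)$-barrier.

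If $k\le r$, at most $k^2$ edges meet $A_0$, so every degree of $H$ is at most $f(n-1-k)+k^2\le f(n-k)$. Using $j=k-1$ and $j=k$, we may therefore assume:
$$\text{if }k\le r,\text{ then }d_{k-1}\ge k\text{ and some vertex is heavy.}\tag{2}$$

## 4. When the closure has a large clique

**Proposition 11.** Suppose $G$ has a clique $B$ of size $n-k$. If $k=n/2$, suppose also that $B$ contains a heavy non-universal vertex. Then $H$ is dominated.

*Proof.* Put $A=V\setminus B$ and $D=B\setminus S$, which is nonempty. By (1), $T(w)=A$ for every $w\in D$. Thus $S\subseteq B$, and all vertices of $A$ have level at most $k$. Call those of level $k$ *critical*; at least one exists.

Let $F$ be the family of edges meeting both $A$ and $D$. By edge-maximality, $d(w)=f(n-1-k)+|F_w|$ for $w\in D$.

In a split for $(a,w)\in A\times D$ we have $q\ge d_G(w)=n-1-k$. If equality holds, then $E'$ is not exceptional, so $|E'|\le f(q)$ and hence $F_w\subseteq H_a$. Therefore
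$$p+c\le k,\qquad\text{and}\qquad p+c\le k-1\ \text{ if }F_w\not\subseteq H_a.\tag{3}$$
With Lemma 8(b), this gives:
$$\text{if $a$ is critical and }F_w\not\subseteq H_a,\text{ then }c=0,\ p=k-1,\text{ and $E$ is exceptional.}\tag{4}$$

**Claim.** Let $u$ be critical and have codegree at most one with every vertex of $D$. Then no split from $u$ to $D$ has both $p=k-1$ and $E$ exceptional. In particular, $F\subseteq H_u$ by (4).

Suppose there is such a split. Then $Z=Y_E$ contains all but one of the indices of the vertices of $A$. Let $i\in Z-1$. The vertices $u,v_{i+1}$ lie in $h_i$ and in a free edge of a suitable variant, so $v_{i+1}\notin D$. By tidiness, $v_{i+1}\notin S$. Hence $v_{i+1}\in A$, although $i+1\notin Z$. There are $p-1\ge2$ such indices $i$, a contradiction. This proves the Claim.

**Case 1: $|F|\ge2$.** We show that $k\le r+1$ and that at most $k$ edges meet $A$. Then $H$ lies in a barrier of type (I).

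Fix a critical $u$. If some $w\in D$ has codegree at least two with $u$, take a split for $(u,w)$.

Otherwise $F\subseteq H_u$ by the Claim, so each vertex of $D$ lies in at most one member of $F$. Choose distinct $e,e'\in F$ and vertices $w\in e\cap D$, $w'\in e'\cap D$. Temporarily replace $e'$ by $e'+w$.

This keeps $H+G$ non-Hamiltonian. Indeed, since $B$ is a clique, a Hamiltonian cycle would have to use $e'+w$ to join $w$ to some $a\in A$. Both cycle neighbours of $w'$ would then lie in $B$. We could join them by a pair of $G$ and reinsert $w'$ as $a,e',w',w$, obtaining a Hamiltonian cycle of the original $H+G$. So we may take a split for $(u,w)$ in the modified hypergraph, and then restore $e'$.

In either situation, we have a tidy path $P$ and a frame of size $p$ for a family $E$ obtained from $H_u$ by removing $c\ge2$ edges of $P$. Also $p+c\le k$, since $q\ge d_G(w)$. The proofs of Lemma 8(b) and (c) give $p+c=k\le r+1$.

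As $u$ is critical and $d_G(u)<k$, we have $d(u)\ge k$. So $|E|\ge p$, while $p<r$. By Lemma 7(a), $u$ has exactly $k$ edges, all on $P$. By (R1),
$$Y=\{i:v_i\in A\}.$$

Let $v_l$ be the last vertex of $A$ on $P$. There is no $j<l$ with $v_j,v_{j+1}\in B$, since otherwise
$$v_1\dots v_j,\ v_{l+1}\dots v_n,\ v_{j+1}\dots v_l,\ h_l,\ v_1$$
is a Hamiltonian cycle.

So if $l>k$, there is an $i$ with $v_i,v_{i+2}\in A$ and $v_{i+1}\in B$. By tidiness $v_{i+1}\in D$. Then $h_i$ and $h_{i+1}$ both belong to $F_{v_{i+1}}$, and exactly one contains $u$. This contradicts (4). Hence $A=\{v_1,\dots,v_k\}$, $H_u=\{h_1,\dots,h_k\}$, and $y=v_{k+1}\in D$.

Suppose another edge $h$ meets $A$. By (4), $y\notin h$. We find a Berge path with interior $A$ and distinct ends in $B$. It closes to a Hamiltonian cycle through the clique $B$, a contradiction.

If $h$ contains $v_i\in A$ and $y'\in B$, use
$$y',\ h,\ v_i\dots v_1,\ h_i,\ v_{i+1}\dots v_{k+1}.$$
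Otherwise $k=r+1$ and $h=A-u$. Some $h_i$ with $i<k$ contains a vertex $y'\in D-y$. In the first situation above we can take $y'=w$; in the second, we use that the members of $F$ are disjoint on $D$. Now use
$$y',\ h_i,\ v_1\dots v_i,\ h,\ v_{i+1}\dots v_{k+1}\qquad\text{if }i\ge2,$$
$$y',\ h_1,\ v_1,\ h_2,\ v_2,\ h,\ v_3\dots v_{k+1}\qquad\text{if }i=1.$$

**Case 2: $|F|\le1$.** Put $b=|F|$ and $t=k-b$, and choose $w\in D$ with $F_w=F$. If $k=n/2$, the hypothesis gives $b=1$.

For each $a\in A$, (3) gives a frame of size $p\le t$ for $H_a\setminus F$. Moreover $|H_a\setminus F|\le f(t)$. This follows from the level of $a$ if $b=0$ or $a$ is not critical, and from Lemma 7(b) and the Claim otherwise.

Suppose $t<r$, so that $k\le r$. By (2), some $a\in A$ has $d(a)\ge k$, and then $|H_a\setminus F|\ge t\ge p$. Lemma 7(a) gives $Y_E=Z$ for its frame, so $S=\emptyset$. Every edge meeting $A$ is therefore in $F$ or inside $A$. There are at most $2\le k$ such edges, so $H$ lies in a barrier of type (I).

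Suppose $t\ge r$. We claim that each $z\in S$ lies in at most $k\binom{t-1}{r-2}$ edges of $H\setminus F$ meeting $A$. If $|S|\ge2$, this follows from Lemma 7(d). If $S=\{z\}$, these edges lie in $A+z$, so their number is at most
$$\binom k{r-1}=\frac k{r-1}\binom{k-1}{r-2}\le k\binom{k-2}{r-2}\le k\binom{t-1}{r-2}.$$

Since $|S|\le p\le t\le|B|-1$, we can extend $S$ to a $t$-set $S^*\subseteq B-w$. Take the $(k,b)$-barrier with parts $A$, $S^*$, $B\setminus S^*$ and extra edges $F$. It has type (II) or (III), and each vertex has at least its $H$-degree there. ∎

## 5. Proof of Theorem 1

**Lemma 12.** Let $|B|=n-k$, let $z\in B$ be heavy, and suppose at most $\theta$ edges at $z$ are not contained in $B$. Then $B$ is a clique in each of these cases:

- $r=3$, $k\le n/6$ and $\theta=3k$;
- $r=4$ and $\theta=50$;
- $r\ge5$, and either $\theta=2n$, or $k\le r$ and $\theta=k^2$.

*Proof.* Fewer than $\theta$ of the $r$-subsets of $B$ containing $z$ are missing from $H$. Suppose $x,y\in B$ are nonadjacent.

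Let $r=3$. Every vertex of $B-z$ has codegree at least three with $z$. By Lemma 5, $z$ is adjacent to all of them, and $B$ has fewer than $3k$ nonadjacent pairs. Thus $d_G(x)+d_G(y)\ge2(n-k-1)-3k\ge n$. But a split for $(x,y)$ bounds this sum by $n-1$.

Let $r\ge4$. A $3$-subset of $B$ containing $\{x,y,z\}$ lies in more than $\binom{n-k-3}{r-3}-\theta$ edges. For $r=4$ this exceeds four. For $r\ge5$ it exceeds $n$: the binomial coefficient is at least $\binom{n-k-3}2$, and at least $\binom{n-k-3}3$ if $r\ge6$ and $k\le r$. Both conclusions contradict Lemma 5. ∎

**Lemma 13.** Let $r\ge4$ and $z\in S$, and let $A$ be any set of $k$ non-universal vertices. Then
$$d(z)\le f(n-1-k)+\sum_{a\in A}\mu_a(H_a).$$
If $r=4$ and $B=V\setminus A$ is not a clique, the bound can be lowered by $2$.

*Proof.* This is immediate for $r\ge5$. Let $r=4$, and let $B$ have $\nu$ nonadjacent pairs. By Lemma 5, at most $2\nu$ edges at $z$ contain such a pair. At least $\nu(|B|-3)/3\ge4\nu$ of the $4$-subsets of $B$ containing $z$ are not cliques.

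So at most $f(n-1-k)-2\nu$ edges at $z$ lie in $B$ or contain such a pair. Every other edge $e$ at $z$ meets $A$ and has $e\cap B$ a clique, and hence $\sum_{a\in e\cap A}\omega_a(e)\ge1$. ∎

Apply Lemma 13 to $A_0$, or Lemma 5 if $r=3$. For $k>r$ we obtain
$$d(z)\le f(n-1-k)+k\binom{k-1}{r-2}\qquad(z\in S).\tag{5}$$

We now show that $H$ is dominated in each of three cases.

### Case A: $k\le r$

By (2) there is a heavy vertex. It lies in $B=V\setminus A_0$, and at most $k^2$ edges meet $A_0$. Apply Lemma 12 and Proposition 11.

### Case B: $k>r$ and all heavy vertices are universal

If $k<n/2$, then $|S|\le k$ and (5) show that the $(k,0)$-barrier dominates $H$.

Let $k=n/2$, so $k\ge r+2$. Every non-universal vertex has $G$-degree at most $k-1$ and $H$-degree at most $f(k-1)$. Since one of them has level at least $k$, we have $r\ge4$.

If $|S|=k-1$, edge-maximality shows that the edges at each non-universal $w$ are exactly the $r$-subsets of $S+w$ containing $w$. Then all levels are at most $k-1$, a contradiction. So $|S|\le k-2$, and there is a $k$-set $A\subseteq V\setminus S$ whose complement is not a clique.

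We claim that $\mu_a(H_a)\le g(k-1)+1$ for $a\in A$. This is clear if $\lambda(a)<k$. Otherwise take a split for $(a,w)$ with $\lambda(w)\ge k$. Lemma 8(d) gives $p,q\ge k-1$, so neither end is exceptional. Lemma 8(b) then forces $p=q=k-1$ and $c=1$, proving the claim.

We have $\binom{k-2}{r-3}=k-2$ for $r=4$, and $\binom{k-2}{r-3}\ge k$ for $r\ge5$. So Lemma 13 gives, for $z\in S$,
$$d(z)\le\binom{k-1}{r-1}+k\binom{k-2}{r-2}+\binom{k-2}{r-3}=\binom k{r-1}+(k-1)\binom{k-2}{r-2}.$$
Thus the $(k-1,0)$-barrier dominates $H$.

### Case C: $k>r$ and some heavy vertex $w$ is non-universal

Choose $u\in T(w)$ of level at least $k$, and a split for $(u,w)$. In the first three subcases we apply Lemma 12 with $z=w$, after which Proposition 11 finishes the proof.

**Subcase $r\ge5$.** Lemma 8(b) gives $q\le n-k$. All but at most $n-1$ edges at $w$ lie in $M+w$. If $|M|=n-k$, then $M$ contains a non-neighbour of $w$ by (1). Deleting it loses at most $n-1$ further edges. Hence some set $B\ni w$ of size $n-k$ contains all but at most $2n$ edges at $w$.

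**Subcase $r=4$.** If $k=5$, at most $50$ edges meet $A_0$, and we take $B=V\setminus A_0$.

If $k\ge6$, Lemma 8(b) gives $p+c\ge k$. Since $w$ is heavy and $f(n-2-k)+n\le f(n-1-k)$, we get $q=n-1-k$ and $p+c=k$. Lemma 8(c) gives $c\le1$, so $|E'|=f(q)$. By Lemma 7(c), only one edge at $w$ is not contained in $B=M+w$.

**Subcase $r=3$, $k\le n/6$.** Put $\tau=|T(w)|\ge k$. By Lemma 5, $d(w)\le\binom{n-1-\tau}2+2\tau$. This convex function of $\tau$ is at most $\binom{n-1-k}2$ at both $\tau=k+1$ and $\tau=n-1$. Hence $\tau=k$, and we take $B=V\setminus T(w)$.

**Subcase $r=3$, $k>n/6$.** By Lemma 9 neither end is exceptional, so $p+c\ge k$. Since $w$ is heavy and $c\le2$, we get $q=n-1-k$ and $c\ge1$. Lemma 8(c) and $\lambda(u)\ge k$ now give
$$c=1,\qquad p=k-1,\qquad |E|=\binom p2,\qquad |E'|=\binom q2.\tag{6}$$
This holds for every choice of $w$, $u$ and the split as above. The common edge $e$ of $u,w$ is $h_1$ or $h_{n-1}$.

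Suppose $e=h_1$. If $i\in Y_E$, no free edge contains $u,v_{i+1}$; otherwise $e$ closes the path in (R3) with $m=1$. Thus $\binom p2\le\binom{p-|Y_E|}2+|Y_E|$, which forces $Y_E=\emptyset$.

So $E$ consists of all triples in $Z^++u$ containing $u$. By Lemma 5, $Z^+=N_G(u)$ and $Z^++u$ is a clique. Also $Z^+\subseteq\{v_3,\dots,v_{n-1}\}$ has no two consecutive vertices, since $u$ cannot be inserted into the cycle $v_2\dots v_n,e,v_2$. Hence $p\le(n-2)/2$.

Symmetrically, if $e=h_{n-1}$, then $M+w$ is a clique and $q\le(n-2)/2$. If $k=n/2$, both $u$ and $w$ are heavy, and Proposition 11 applies in either case.

Let $k<n/2$, so that $e=h_1$. If there are at most $k$ heavy vertices, (5) and (6) show that the $(k,0)$-barrier dominates $H$. We show that there cannot be more.

Suppose there are more than $k$. The vertex $u$ is not heavy and has $k-1$ neighbours, so it has a heavy non-neighbour $w'\ne w$. By (6), some edge contains $u,w'$. It is not in $E$, so it is $e$, and $w'=v_2$. Moreover $v_2\sim w$, since otherwise (6) applied to $(v_2,w)$ would show that $v_2$ is not heavy. In particular $v_2\in M$.

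Next, $v_{n-1}\sim w$. Otherwise Lemma 5 allows at most one free edge containing both, and Lemma 9 gives
$$|E'|\le\binom{q-1}2+1+(q-3)<\binom q2.$$
The same argument for the tidy path $u,e,v_n,\dots,v_2$ gives $v_2\sim v_3$. So every $h_i\in E'$ has $3\le i\le n-2$.

Let $l=\max Z$ and $x=v_{l+2}$. No available set contains both $x$ and $v_2$, since otherwise
$$u,\ e,\ v_n\dots v_{l+2},\ v_2\dots v_{l+1},\ u$$
is a Hamiltonian cycle. So $x\ne w$, $x\in M$, and $\{w,v_2,x\}$ is not a free edge.

To each $h_i\in E'$ we assign a triple in $M+w$ that contains $w$ and is not a free edge. If $i>l$, take $h_i$ itself. If $i<l$, take $\{w,v_i,x\}$; were it free, we would have the Hamiltonian cycle
$$v_1\dots v_i,\ v_{l+2}\dots v_n,\ h_i,\ v_{i+1}\dots v_{l+1},\ v_1.$$
These triples are distinct, and all differ from $\{w,v_2,x\}$. Hence $|E'|\le\binom q2-1$, contradicting (6). This proves Theorem 1. ∎

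## 6. Consequences and counterexamples

*Proof of Corollary 2.* The hypotheses are preserved when entries increase, so it suffices to show that each listed barrier violates them. A $(n/2,1)$-barrier violates the assumption for even $n$.

(a) Barriers of type (I), and the $(r,0)$-barrier, have $d_k\le k$. Every remaining barrier violates all three alternatives at $i=k$.

(b) Type (II) violates (C2) at $i=k$.

Consider type (III) with $k<n/2$. If the extra edge has at least two vertices in $A$, then at most $k$ degrees exceed $\binom{n-k-1}2$, and (C2) fails at $k$. Otherwise (C2) fails at $k-1$.

Consider type (I), and assume (C1), so that $k\in\{3,4\}$. If $k=3$, the degrees in $A$ are at least $2,3,3$. They use at least eight of the at most nine incidences of the extra edges, so (C2) fails at $3$. If $k=4$, then $d_n<\binom{n-4}2$, so (C2) requires $d_3\ge4$. The degrees in $A$ then sum to at least $2+3+4+4>12$, which is impossible. ∎

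*Proof of Proposition 3.* (a) Take an $(r+1,1)$-barrier whose extra edge has two vertices in $A$, two in $D$ and $r-4$ in $S$. Then
$$d_1=\dots=d_{r-1}=r,\qquad d_r=d_{r+1}=r+1.$$
So (C1) holds, and (C2) holds at $i=r$. There are $r+2$ degrees exceeding $\binom{n-r-2}{r-1}$, so (C2) holds at $i=r+1$. For $r+2\le i<n/2$ we have $d_i\ge\binom{n-r-2}{r-1}>\binom i{r-1}+1$. This gives the rest of (C2), and (C3).

(b) Put $N=n-8$ and $V=U\cup\mathbb Z_N$ with $|U|=8$. As edges take $N-2$ of the cyclic intervals of length $r$ in $\mathbb Z_N$, and the nine sets
$$U\cup\{j(r-8)+1,\dots,(j+1)(r-8)\},\qquad 0\le j\le8.$$
These nine are distinct, because $2(r-8)\equiv-9$ or $-10\pmod N$ and $N>80$. As $9(r-8)\ge4N$, they cover every element of $\mathbb Z_N$ at least four times.

So eight degrees equal $9$, and all others are at least $r+2$. Salia's conditions hold. No listed barrier dominates this sequence, since each has $d_k\le k$ for some $k\le r+1$. But there are only $n-1$ edges, so the hypergraph is not Hamiltonian. ∎

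## 7. Non-uniform hypergraphs

*Proof of Theorem 4.* Suppose $H$ is a counterexample, and define $G$ as in Section 2. Lemma 6 still holds.

For a frame of size $t$, let $\Omega$ consist of all subsets of $Z^++u$ containing $u$. The sets $\sigma(i)=\pi_i+u$ are distinct, so $(*)$ gives $|E|\le2^t$, with no exception.

Define $\lambda(u)$ as the least $t\ge0$ with $d_G(u)\le t$ and $d(u)\le2^t$. Then $\lambda(u)\le|T(w)|$ for $u\in T(w)$. Every split gives $d(u)\le2^p+c$ and $\lambda(u)\le p+c$. Define $k$ as before. Then (1) holds and $d_k\le2^k$, so $k\ge3$.

Suppose $k>t=\lfloor n/2\rfloor$. Take a split with both ends of level at least $k$ and with $p\le q$. If $p\ge t$, then $p=t$ and $c=0$. If $p<t$, convexity gives
$$d(u)\le2^p+n-1-2p\le\max\{n,2^{t-1}+2\}\le2^t.$$
Either way $\lambda(u)\le t$, a contradiction. So $k\le n/2$.

Let $w$ be any non-universal vertex, and take a split for $(u,w)$ with $\lambda(u)\ge k$. Then $q\le n-1-k$. If $q\le n-2-k$, then, since $n\ge7$,
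$$d(w)\le2^q+n-1-q\le2^{n-2-k}+k+1\le2^{n-1-k}+1.$$
If $q=n-1-k$, then $p+c=k$. Here $c\ge2$ would give $d(u)\le2^{k-2}+2\le2^{k-1}$ and hence $\lambda(u)<k$. So $c\le1$, and again $d(w)\le2^{n-1-k}+1$.

Finally, $|S|\le\min\{k,n-1-k\}$. If $k<n/2$, we obtain $d_k\le2^k$ and $d_{n-k}\le2^{n-1-k}+1$. If $k=n/2$, we obtain $d_{n/2+1}\le2^{n/2-1}+1$. Both contradict the hypotheses. ∎
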